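# Light scattering and the lifetime of magnetic correlations in a chain of fermionic atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long antiferromagnetic correlations survive incoherent light scattering in the strongly repulsive Fermi-Hubbard chain. Short-time perturbation theory suggests a lifetime of order $U^2/(\gamma J^2)$, but it omits the motion of the holes and doublons that scattering creates. We prove upper and lower bounds of this order, uniformly in the chain length, for scattering rates $\gamma$ from any fixed fraction of $J^2/U$ up to $J$. The protection comes from an exchange energy that remains almost conserved at any density of moving defects. Starting from the ground state, we find the exact initial rate of defect production and bound the initial decay rate of the spin correlation on both sides. The hidden correlation, obtained by deleting defects from each measured configuration, decays at least five times more slowly. If the Heisenberg chain has a unique translation-invariant ground state, we obtain its rate in closed form, $0.4797\,\gamma J^2/U^2$.

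## I. Introduction

Scattering of lattice photons limits the time available for studying quantum magnetism with cold fermions. Sarkar, Langer, Schachenmayer and Daley [1] derived the master equation for this process. Far-detuned photons carry information about the on-site density but not about the spin. From this they concluded that spin correlations in a Mott insulator decay at a rate of order $\gamma J^2/U^2$, where $\gamma$ is the scattering rate, $J$ the tunnelling amplitude and $U$ the interaction. Their evidence was a solution for a double well, a perturbative extension to chains, and simulations of up to 32 sites for times up to $10/J$.

These calculations do not reach the lifetime that they suggest. Scattering creates real holes and doublons, which move on the fast scale $J$ and modulate every exchange bond that they cross. By the time $U^2/(\gamma J^2)$ the spins have undergone of order $U/\gamma$ exchange periods among these defects, so even weak secondary heating could dominate.

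Later studies of dephased Hubbard models used slave-spin, large-coordination and dynamical mean-field methods [2–4]. Moca, Pâţu and Dóra [5] treated the dephased chain exactly at $U=\infty$, which describes times shorter than the exchange time. Rigorous prethermalization theory controls the doublon number of the closed system [6]. To our knowledge, none of these results controls spin correlations over the full lifetime.

Here we do so for the two-component chain, the system simulated in Ref. [1]. We prove that the lifetime has the predicted order, identify the approximate conservation law responsible, and compute decay rates in the thermodynamic limit. We use the squeezed-space description of spin-charge separation [7], whose correlations are measurable with quantum gas microscopes [8].

## II. Overview

### A. Summary of results

We consider the lowest-band master equation of Ref. [1] on an open chain of $M$ sites:

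$$\dot\rho=-i[H,\rho]-\frac\gamma2\sum_x[n_x,[n_x,\rho]],\qquad H=-J\sum_{x=1}^{M-1}h_x+UD. \tag{1}$$

Here $h_x=\sum_\alpha(c^\dagger_{x\alpha}c_{x+1,\alpha}+\text{h.c.})$, $D=\frac12\sum_xq_x$ and $q_x=(n_x-1)^2$. The term $UD$ equals the Hubbard interaction up to a function of the conserved atom number. We call an empty or doubly occupied site a *defect*, and a singly occupied site a *spin*.

Fix $K>0$. We take $\epsilon=J/U$ below a small constant, and set

$$\frac{J^2}{KU}\le\gamma\le J,\qquad s=\gamma t\,\epsilon^2. \tag{2}$$

For suitable $K$ this includes the range $\gamma\sim0.01$–$0.1\,J^2/U$ discussed in Ref. [1]. Constants $C$, and those implied by $O(\cdot)$, depend only on $K$.

Number the $N_s=M-2D$ spins from left to right, skipping defects, and call them $\mathbf s_1,\dots,\mathbf s_{N_s}$. Our observables are

$$\delta=\frac{2\langle D\rangle}M,\qquad \mathcal S_r=\frac1M\sum_{x=1}^{M-r}\langle\mathbf S_x\cdot\mathbf S_{x+r}\rangle,\qquad \mathcal S_{\rm h}=\frac{\langle\sum_j\mathbf s_j\cdot\mathbf s_{j+1}\rangle}{\langle N_s\rangle}. \tag{3}$$

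The last is the hidden correlation. We also use the singlet projectors $P_j=\frac14-\mathbf s_j\cdot\mathbf s_{j+1}$ and their sum $Q=\sum_{j=1}^{N_s-1}P_j$.

**Theorem 1 (robustness).** For every $M$, every initial state and every $t$,

$$|\mathcal S_1(t)-\mathcal S_1(0)|\le C\,[\,s+\epsilon^2+\delta(0)\,], \tag{4}$$

$$|\langle Q\rangle_t-\langle Q\rangle_0|\le CM\big[\,s+\epsilon+\sqrt{s\,\delta(0)}\,\big]. \tag{5}$$

Equation (5) protects the hidden correlation at any doping.

**Theorem 2 (decay).** For every $M$, every initial state and $s\ge1$,

$$\frac1t\int_0^t\mathcal S_1(t')\,dt'\ge-C\,(s^{-1/4}+M^{-1/2}). \tag{6}$$

Together these theorems fix the lifetime. Suppose $\mathcal S_1(0)\le-c_0<0$, choose $0<\theta<1$, and let $\epsilon$, $\delta(0)$ and $1/M$ be small enough. Then $\mathcal S_1$ first reaches $\theta\mathcal S_1(0)$ at a time between two positive multiples of $U^2/(\gamma J^2)$. The multiples depend only on $K$, $c_0$ and $\theta$.

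Let $e_0=\frac14-\ln2$ be the ground-state energy per bond of the Heisenberg chain [9].

**Theorem 3 (rates).** Take a sequence of systems obeying Eq. (2), with $\epsilon\to0$, $M\to\infty$, $\delta(0)\to0$ and $\mathcal S_1(0)\to e_0$. The half-filled ground states are an example. There is a subsequence along which all limit points at fixed, sufficiently small $s$ obey

$$\delta=16\ln2\;s+O(s^{3/2}), \tag{7a}$$

$$11.09\,s\le1-\mathcal S_1/e_0\le31.8\,s, \tag{7b}$$

$$0\le1-\mathcal S_{\rm h}/e_0\le1.91\,s. \tag{7c}$$

If the infinite Heisenberg chain has a unique translation-invariant ground state, then $1-\mathcal S_{\rm h}/e_0=\beta_{\rm h}s+o(s)$ as $s\to0$, with

$$\beta_{\rm h}=\frac{25(1-\ln2)\zeta(5)+\frac92\zeta(3)^2+(8\ln2-11)\zeta(3)-16\ln^22}{\ln2-\frac14}=0.4797\ldots \tag{8}$$

The limit is taken at fixed $s$, so $\gamma t\to\infty$. These rates therefore lie beyond the range of a short-time expansion. Only Eq. (8) uses the uniqueness assumption.

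### B. Outline of this article

Section III constructs the almost conserved exchange energy. Section IV transforms the master equation and bounds coherences by entropy production. Section V derives rate equations and proves the theorems, and Sec. VI gives an outlook. Appendix A contains locality estimates, and Appendix B the required properties of the Heisenberg chain.

## III. Spin and charge in the lowest band

### A. Tunnelling and superexchange

We use a local spin-charge basis of the kind introduced in Ref. [10]. Order the creation operators from left to right. Label the defect states of site $x$ by $|-\rangle=|0\rangle$ and $|+\rangle=(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}|0\rangle$. On a bond, define

$$|{\rm sg}\rangle=\frac{|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle}{\sqrt2},\qquad|{\rm pr}\rangle=\frac{|{+-}\rangle-|{-+}\rangle}{\sqrt2}.$$

Direct application gives $h_x|\alpha,\pm\rangle=|\pm,\alpha\rangle$ and $h_x|{\rm sg}\rangle=2(-1)^x|{\rm pr}\rangle$. The spin triplets and the three defect states orthogonal to $|{\rm pr}\rangle$ are annihilated. Hence the kinetic energy is $T=T_0+T_++T_-$, with

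$$T_0=-J\sum_x(u_x+u_x^\dagger),\qquad T_+=T_-^\dagger=-2J\sum_xk_x. \tag{9}$$

Here $u_x|\alpha,\pm\rangle=|\pm,\alpha\rangle$ moves a spin to the right, and $k_x=(-1)^x|{\rm pr}\rangle\langle{\rm sg}|$ turns a singlet into two defects.

A basis state is specified by the spin positions $x_1<\dots<x_{N_s}$, the sequence of spin labels, and the sequence of defect labels. The operator $T_0$ acts only on the positions:

$$T_0=-J\sum_j(R_j+R_j^\dagger),$$

where $R_j$ moves spin $j$ one step to the right if that site holds a defect, and gives zero otherwise. In particular, $Q$ commutes with $T_0$, $D$ and every $n_x$.

The superexchange Hamiltonian is $H_2=[T_+,T_-]/U=4J\epsilon\sum_{x,y}[k_x,k_y^\dagger]$. Let $\Pi_{xy}$ project onto the spin singlet of sites $x,y$, and let $Q_0=\sum_x\Pi_{x,x+1}$. Contracting two overlapping singlets transfers the unpaired label with amplitude $-\frac12$. Together with the alternating sign in $k_x$, this gives

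$$k_x^\dagger k_x=\Pi_{x,x+1},\qquad k_{x+1}^\dagger k_x=\tfrac12u_xu_{x+1}\Pi_{x,x+1}.$$

The same contraction shows that $k_xk_y^\dagger$ with $|x-y|\le1$ leaves the spin sequence unchanged. Collecting these last terms in $H_{\rm d}$, which commutes with all $P_j$, we obtain

$$H_2=H_{\rm d}-2J\epsilon\sum_jw_jP_j,\qquad w_j=2a_j+B_j+B_j^\dagger. \tag{10}$$

Here $a_j$ projects onto $x_{j+1}=x_j+1$, and $B_j=R_jR_{j+1}a_j$ moves an adjacent pair of spins.

### B. An almost conserved exchange energy

Because the couplings $w_j$ fluctuate, $Q$ is not conserved. With $\chi_j=[P_{j-1},P_j]$,

$$[H_2,Q]=-2J\epsilon\sum_{j=2}^{N_s-1}(w_{j-1}-w_j)\chi_j. \tag{11}$$

This is of order $J^2/U$ per defect. Bounding it by its norm would lose control already at $s\sim\sqrt{\gamma/U}$.

The remedy is that $w_j$ is also the contact pressure between spins $j$ and $j+1$, a relation familiar from strongly interacting continuum gases [11]. The difference $w_{j-1}-w_j$ is then the force on spin $j$, which is a time derivative.

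To verify this, use the gaps $g_j=x_{j+1}-x_j-1$, with $x_0=0$ and $x_{N_s+1}=M+1$. Let $E_j^\pm$ raise and lower $g_j$, so that $E_j^-E_j^+=1$ and $E_j^+E_j^-=1-a_j$. Then $R_j=E_{j-1}^+E_j^-$, and

$$[R_j^\dagger,R_j]=a_{j-1}-a_j,\qquad[R_j,R_{j+1}]=B_j,\qquad[R_{j\pm1}^\dagger,R_j]=0.$$

Operators whose indices differ by more than one commute. For $2\le j\le N_s-1$ it follows that

$$[T_0,R_j-R_j^\dagger]=-J(w_{j-1}-w_j). \tag{12}$$

Define the Hermitian operators

$$Y=\sum_{j=2}^{N_s-1}(R_j-R_j^\dagger)\chi_j,\qquad\hat Q=Q-2\epsilon Y. \tag{13}$$

Equations (11) and (12) give the exact identity

$$[H_2,Q]=2\epsilon\,[T_0,Y]. \tag{14}$$

Thus $\hat Q$ is conserved at order $J^2/U$, for any number and arrangement of defects. Corrections of this general type are also used for weakly perturbed integrable chains [12].

## IV. Master equation in a dressed frame

### A. Removing virtual defects

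We write $\mathcal O_x(\lambda)$ for a series $\sum_{m\ge1}A_{x,m}$ of number-conserving operators, where $A_{x,m}$ acts within distance $Cm$ of $x$ and has norm at most $C\lambda2^{-m}$. A sum of such series over $x$ is written $\mathcal O(\lambda)$. Although $Q$ and $Y$ contain arbitrarily long strings, Appendix A shows that

$$\|[\mathcal O_x(\lambda),A]\|\le C\lambda\qquad\text{for }A=D,\ Q,\ Y, \tag{15}$$

$$|\langle[\mathcal O(\lambda),A]\rangle|\le C\lambda M\sqrt\delta\qquad\text{for }A=D,\ Q-Q_0,\ Y. \tag{16}$$

The second bound holds in any state with defect density $\delta$.

For an interval $I$, let $G_I$ project onto configurations with a defect in $I$ or within two sites of it. We will repeatedly use that $(1-G_I)A(1-G_I)=0$ implies $|\langle A\rangle|\le2\|A\|\langle G_I\rangle^{1/2}$.

Set $\tilde\rho=e^X\rho e^{-X}$, with

$$X=X_1+X_2+X_3-\frac{i\gamma}{U^2}(T_++T_-),\qquad X_1=\frac{T_+-T_-}U.$$

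The first three terms form the usual Schrieffer-Wolff generator [13]. At each order, a term that changes $D$ by $m\neq0$ is removed by adding that term, divided by $mU$, to $X$. The last term will cancel the leading effect of the dissipator.

The last term contributes $i\gamma X_1$ to $\tilde H=e^XHe^{-X}$ through its commutator with $UD$. All its other contributions are $\mathcal O(\gamma\epsilon^2)$. Since Eq. (2) gives $J\epsilon\le K\gamma$, the fourth and higher orders are also $\mathcal O(\gamma\epsilon^2)$. Therefore

$$\tilde H=UD+T_0+H_2+H_3+i\gamma X_1+\mathcal O(\gamma\epsilon^2). \tag{17}$$

Each term of $H_3$ consists of three hops on at most four consecutive sites, conserves the defect number, and has norm $O(J\epsilon^2)$.

The jump operators become $\tilde n_x=n_x+m_x$, where $m_x=\mu_x+\mathcal O_x(\epsilon^2)$ and $\mu_x=[X_1,n_x]$. For $A=D$ or $Q$, which commute with all $n_x$, the adjoint dissipator is

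$$-\frac\gamma2\sum_x\Big([[n_x,m_x],A]+[m_x,[m_x,A]]\Big).$$

Each hop changes two occupations by one, so $\sum_x[n_x,\mu_x]=-2X_1$. This produces $\gamma[X_1,A]$, which cancels the contribution of $i\gamma X_1$ in Eq. (17). The rest of the first sum has the form $i[\mathcal O(\gamma\epsilon^2),A]$. Using Eq. (15) in the second sum, we find the adjoint generator

$$\tilde{\mathcal L}^*A=i[H_2+H_3+V,A]-\frac\gamma2\sum_x[\mu_x,[\mu_x,A]]+O(\gamma\epsilon^3M), \tag{18}$$

where $V=\mathcal O(\gamma\epsilon^2)$ is Hermitian.

We mark densities in the state $\tilde\rho$ by a tilde. For $A=D$ or $\sum_x\mathbf S_x\cdot\mathbf S_{x+1}$, we have $e^{\pm X}Ae^{\mp X}=A\pm[X_1,A]+\mathcal O(\epsilon^2)$. Each term of $[X_1,A]$ changes the defect number on its support. Hence

$$|\delta-\tilde\delta|+|\mathcal S_1-\tilde{\mathcal S}_1|\le C\Big(\epsilon\sqrt{\min(\delta,\tilde\delta)}+\epsilon^2\Big). \tag{19}$$

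The change of frame alters $\langle Q\rangle$ by at most $\|[X,Q]\|\le C\epsilon M$.

### B. Entropy production and coherences

Let $\Sigma$ be the von Neumann entropy per site, so that $0\le\Sigma\le\ln4$. We may assume that $\rho$ has full rank. The dynamics preserves this property, and the integrated bounds extend to other states by continuity. In an eigenbasis of $\rho$ with eigenvalues $p_a$, Eq. (1) gives the entropy production [14]

$$\dot\Sigma=\frac\gamma{2M}\sum_x\sigma_x,\qquad\sigma_x=\sum_{a,b}|(n_x)_{ab}|^2(p_a-p_b)(\ln p_a-\ln p_b). \tag{20}$$

With $\Sigma'=d\Sigma/ds$, this reads $M^{-1}\sum_x\sigma_x=2\epsilon^2\Sigma'$.

For any $A$ we have $\langle[n_x,A]\rangle=\sum_{a,b}(p_a-p_b)(n_x)_{ab}A_{ba}$. The logarithmic mean of $p_a$ and $p_b$ is at most their arithmetic mean, so the Cauchy-Schwarz inequality gives

$$|\langle[n_x,A]\rangle|^2\le\tfrac12\sigma_x\langle A^\dagger A+AA^\dagger\rangle. \tag{21}$$

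This is a standard type of current-dissipation inequality [15]. Our use of it follows the entropy method of Guo, Papanicolaou and Varadhan [16]. In the dressed frame it holds with $\tilde n_x$ and the same $\sigma_x$.

Let $W$ contain a bounded number of sites. Decompose $A$ into components $A_\nu$ that change the occupations in $W$ by a fixed vector $\nu$. Each component is a weighted average of phase rotations of $A$, so $\|A_\nu\|\le\|A\|$. We call $A$ *off-diagonal on $W$* if $A_0=0$. Every component is then of the form $[n_z,A_\nu]/\nu_z$ for some $z\in W$, and Eq. (21) applies.

Suppose now that bounded operators $A_y$ are off-diagonal on intervals $W_y\ni y$ of bounded length, and that $A_y=G_{W_y}A_yG_{W_y}$. In the dressed frame, replacing $n_z$ by $\tilde n_z$ costs $O(\epsilon\langle G_{W_y}\rangle^{1/2})$. Applying Eq. (21) and then Cauchy-Schwarz to the sum over $y$ gives

$$\frac1M\Big|\sum_y\langle A_y\rangle\Big|\le C\epsilon\,(1+\sqrt{\Sigma'})\sqrt{\tilde\delta}. \tag{22}$$

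## V. Dynamics for many atoms

### A. Rate equations

In this subsection and the next, expectation values refer to $\tilde\rho$. We first evaluate the double commutator in Eq. (18).

On the range of $\bar G_x=1-G_{\{x\}}$, the operator $\mu_x$ acts as $2\epsilon(n_x-1)(k_{x-1}+k_x)$. The two bonds produce different occupation patterns, with $n_x-1=\pm1$. Both $D$ and $Q$ preserve these patterns, so

$$-\tfrac12\bar G_x[\mu_x,[\mu_x,A]]\bar G_x=4\epsilon^2\sum_{b=x-1}^{x}\bar G_x\Big(k_b^\dagger Ak_b-\tfrac12\{\Pi_{b,b+1},A\}\Big)\bar G_x. \tag{23}$$

By Eq. (15), the projectors can be dropped at an average cost $O(\epsilon^2\sqrt{\tilde\delta})$ per site. Each bond occurs twice, so singlets are removed at the rate $8\gamma\epsilon^2$. This agrees with the double-well result of Ref. [1].

For $A=D$, the bracket in Eq. (23) equals $\Pi_{b,b+1}$. For $A=Q$, relabel the sites $b-1,\dots,b+2$ as $0,\dots,3$. Removing the singlet on sites $1,2$ deletes three bonds and joins spins $0$ and $3$. The bracket is then

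$$\begin{aligned}\Phi_b&=\Pi_{12}\Pi_{03}-\Pi_{12}-\tfrac12\{\Pi_{12},\Pi_{01}+\Pi_{23}\}\\&=\Pi_{12}\Pi_{03}-\tfrac32\Pi_{12}-\tfrac14(\Pi_{01}+\Pi_{23}-\Pi_{02}-\Pi_{13}).\end{aligned} \tag{24}$$

The second line uses $\{\Pi_{01},\Pi_{12}\}=\frac12(\Pi_{01}+\Pi_{12}-\Pi_{02})$, valid for three spins.

Put $p=\langle Q_0\rangle/M$ and $\varphi=M^{-1}\sum_{b=2}^{M-2}\langle\Phi_b\rangle$. Appendix B shows that $Q_0\le M\ln2$. We claim that

$$\frac{d\tilde\delta}{ds}=16p+O\big(\sqrt{\tilde\delta}+\epsilon\big), \tag{25}$$

$$\frac1M\frac{d\langle\hat Q\rangle}{ds}=8\varphi+O\Big(\sqrt{\ln2-p}+(1+\sqrt{\Sigma'})\big(\sqrt{\tilde\delta}+\epsilon\big)+\frac1M\Big). \tag{26}$$

Equation (25) follows from Eqs. (16), (18) and (23), since $H_2$ and $H_3$ commute with $D$.

For Eq. (26), note that $[D,Y]=0$, and that Eq. (14) cancels $i[H_2,Q]$ against $-2i\epsilon[T_0,Y]$. Equation (23) gives $8\varphi$, with a boundary error $O(1/M)$. Apart from the explicit remainder in Eq. (18), four contributions to $\tilde{\mathcal L}^*\hat Q$ remain. We estimate them in units of $\gamma\epsilon^2M$.

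1. **The terms $i[H_3,Q]-2i\epsilon[H_2,Y]$.** By Appendix A, these equal $J\epsilon^2$ times a sum of the type in Eq. (22). Since $J\epsilon\le K\gamma$, they contribute $O\big((1+\sqrt{\Sigma'})\sqrt{\tilde\delta}\big)$.

2. **The dissipative term $\gamma\epsilon\sum_x[\tilde n_x,[\tilde n_x,Y]]$.** The inner commutator is $[n_x,Y]+[m_x,Y]$. Its first part is bounded and is unchanged by multiplication with $G_{\{x\}}$ on either side. Its second part has norm $O(\epsilon)$. Equation (21) gives $O\big(\sqrt{\Sigma'}(\sqrt{\tilde\delta}+\epsilon)\big)$.

3. **The other Hamiltonian terms acting on $Y$.** By Eq. (17) these have the form $\epsilon[\mathcal O(\gamma\epsilon),Y]$. Equation (16) gives $O(\sqrt{\tilde\delta})$.

4. **The term $i[V,Q]$.** By Eq. (16), replacing $Q$ with $Q_0$ costs $O(\sqrt{\tilde\delta})$. Write $V=\gamma\epsilon^2\sum_m2^{-m}V_m$, where $V_m$ is a sum over sites of bounded Hermitian terms of range $O(m)$. The function $f(\vartheta)=\langle e^{i\vartheta V_m}Q_0e^{-i\vartheta V_m}\rangle$ obeys $f\le M\ln2$ and $|f''|\le Cm^2M$. Taylor's theorem then gives $|f'(0)|\le CmM\sqrt{\ln2-p}$. Summing over $m$ gives $O(\sqrt{\ln2-p})$.

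This proves Eq. (26).

### B. Robustness of spin correlations

The right side of Eq. (25) is bounded. With Eq. (19), this gives

$$\tilde\delta(s)\le C\,[\delta(0)+\epsilon^2+s]. \tag{27}$$

The total entropy production is at most $\ln4$ per site, so $\int_0^s\sqrt{\Sigma'}\,ds'\le\sqrt{s\ln4}$. Integrating Eq. (26) yields

$$\frac1M\big|\langle\hat Q\rangle_s-\langle\hat Q\rangle_0\big|\le C\Big[s+\sqrt s\,\sqrt{\delta(0)+\epsilon^2+s}\Big]. \tag{28}$$

Every hop in $Y$ moves a defect, so $|\langle Y\rangle|\le CM\tilde\delta$. Undoing the change of frame now gives Eq. (5).

Next, $\sum_x\mathbf S_x\cdot\mathbf S_{x+1}=\sum_ja_j(\frac14-P_j)$, and at most $2D$ of the $a_j$ vanish. Hence

$$M\tilde{\mathcal S}_1=\frac{M-1}4-\langle\hat Q\rangle+O(M\tilde\delta).$$

Combining this with Eqs. (19), (27) and (28) gives Eq. (4), and proves Theorem 1.

### C. Long times

We now work in the original frame. The idea is that, at long times, local expectation values become almost invariant under exchanges of neighbouring sites.

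Fix $x<y<M$, and let

$$A=e^{i\vartheta h_y}\,\mathbf S_x\cdot\mathbf S_y\,e^{-i\vartheta h_y}.$$

At $\vartheta=\pi/2$ this equals $\mathbf S_x\cdot\mathbf S_{y+1}$. Let $A'$ be the part of $A$ that transfers exactly one atom, in either direction, across the bond $(y,y+1)$. The adjoint generator of Eq. (1) gives

$$\mathcal L^*A'=i[T,A']+iU[D,A']-\gamma A'.$$

Only a hop on the same bond can undo the transfer in $A'$. The part of $\mathcal L^*A'$ that preserves all occupations therefore equals the corresponding part of $-iJ[h_y,A]$.

It follows that $\mathcal L^*A'+iJ[h_y,A]$ is off-diagonal on the set $W$ of sites within distance one of $x$, $y$ and $y+1$. Its norm is $O(U)$, so by Eq. (21) its expectation is at most $CU\sum_{z\in W}\sqrt{\sigma_z}$ in modulus.

Denote averages over $[0,t]$ by a bar. The average of $\langle\mathcal L^*A'\rangle$ is $O(1/t)$, and Eq. (20) gives $M^{-1}\sum_z\bar\sigma_z\le2\ln4/(\gamma t)$. We integrate over $0\le\vartheta\le\pi/2$ and average over $x$ at fixed $r=y-x$. For $s\ge1$ this gives

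$$|\bar{\mathcal S}_{r+1}-\bar{\mathcal S}_r|\le C\Big(\frac1{Jt}+\frac1{\epsilon\sqrt{\gamma t}}+\frac1M\Big)\le C\Big(\frac1{\sqrt s}+\frac1M\Big).$$

The squared total spin of a block of $\ell$ sites is nonnegative. Summing over all such blocks, including those cut by the ends of the chain, gives

$$\ell\,\mathcal S_0+2\sum_{r=1}^{\ell-1}(\ell-r)\mathcal S_r\ge0.$$

Since $\mathcal S_0\le\frac34$, for $2\le\ell\le M$ we obtain

$$\bar{\mathcal S}_1\ge-\frac3{4(\ell-1)}-C\ell\,(s^{-1/2}+M^{-1}).$$

Choosing $\ell$ of order $\min(s^{1/4},M^{1/2})$ proves Theorem 2.

### D. Decay of the ground state

Take a sequence as in Theorem 3. If necessary, add a vanishing admixture of the maximally mixed state. The functions $\Sigma(s)$ are bounded and increasing, so by Helly's selection theorem a subsequence converges pointwise.

In the limit, dressed and undressed densities agree. Section V B gives $\tilde\delta=O(s)$ and $\ln2-p=O(s)$. Integrating Eq. (25) proves Eq. (7a).

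In Eq. (26), all errors integrate to $O(s^{3/2})$ except the one containing $\Sigma'$. Splitting its integral at $\lambda s$, with $0<\lambda<1$, bounds it by

$$C\lambda s+Cs\sqrt{\Sigma(s)-\Sigma(\lambda s)}.$$

The limiting $\Sigma$ is monotone and has a limit as $s\to0^+$, so the square root tends to zero. Since $\lambda$ is arbitrary, this error is $o(s)$. Hence

$$\langle Q\rangle/M=\ln2+8\bar\varphi s+o(s),$$

where $\bar\varphi$ is the average of $\varphi$ over $[0,s]$. In the limit we also have $\mathcal S_{\rm h}=\frac14-\langle Q\rangle/[M(1-\delta)]$. With Eq. (7a), this gives

$$1-\frac{\mathcal S_{\rm h}}{e_0}=\frac{-8\bar\varphi-16\ln^22}{|e_0|}\,s+o(s). \tag{29}$$

Appendix B gives $\mathcal S_{\rm h}\ge e_0$ and $\bar\varphi\ge\frac52\ln2-\frac32-\frac{3\sqrt3}4-O(s)$. The coefficient in Eq. (29) is therefore at most $1.901$ for small $s$, which proves Eq. (7c).

For the ordinary correlation we use

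$$e_0(1-\delta)\le\mathcal S_1\le(1-\delta)\,\mathcal S_{\rm h}+\tfrac34\delta.$$

The left inequality applies Eq. (B1) to each uninterrupted run of spins. The right one holds because at most $2D$ bonds are interrupted, each with $\mathbf s_j\cdot\mathbf s_{j+1}\ge-\frac34$. The coefficient of $s$ in $1-\mathcal S_1/e_0$ thus lies between

$$16\ln2=11.0903\ldots\qquad\text{and}\qquad16\ln2+1.901+\frac{12\ln2}{|e_0|}<31.8,$$

up to $o(1)$. This proves Eq. (7b).

Finally, as $s\to0$, every weak limit point of the site-averaged state is defect-free, translation invariant, and has energy $e_0$ per bond. Such states are the translation-invariant ground states of the Heisenberg chain (Ref. [17], Theorem 6.2.58). If there is only one, $\bar\varphi$ tends to its value $\varphi_0$ in that state. Inserting Eq. (B3) into Eq. (29) gives Eq. (8) and completes the proof of Theorem 3.

The small value of $\beta_{\rm h}$ means that removing a singlet leaves the shortened spin chain with little excess energy. This recalls the no-recoil approximation for optical absorption in Hubbard chains [18].

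### E. Attractive interactions

Reference [1] found that pair correlations initially decay at the rate $4\gamma$, and that tunnelling partly rebuilds them. Equation (21) limits this rebuilding at all times.

Let $d_x=c_{x\uparrow}c_{x\downarrow}$ and $A=d_x^\dagger d_y$, for any choice $y=y(x)\neq x$. Then $[n_x,A]=2A$ and $A^\dagger A+AA^\dagger\le1$, so $|\langle A\rangle|^2\le\sigma_x/8$. Equation (20) gives

$$\frac1M\sum_x\int_0^\infty|\langle d_x^\dagger d_{y(x)}\rangle|^2\,dt\le\frac{\ln4}{4\gamma}. \tag{30}$$

This holds on any lattice and for any Hamiltonian. Liu and Xu [19] obtained a related entropy cost for coherence in stationary states.

## VI. Summary and outlook

The lifetime of antiferromagnetic correlations in the Hubbard chain under light scattering is of order $U^2/(\gamma J^2)$. The slow production of defects, identified in Ref. [1], is one of three ingredients. Tunnelling also preserves the spin sequence, and the exchange fluctuations caused by moving defects are a time derivative at leading order. Most of the initial loss of correlation can consequently be recovered by deleting defects from measured configurations. The hidden correlation decays at least five times more slowly than the ordinary one, and at least 23 times more slowly given the uniqueness assumption.

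We have not optimized the constants $C$, and we bound the initial decay rate of $\mathcal S_1$ without determining it. Our results concern the lowest band and do not cover $\gamma U/J^2\to0$. The construction of $\hat Q$ needs a spin sequence preserved by tunnelling. It does not carry over to higher dimensions, or to SU($N$) chains with $N\ge3$, where doublons carry flavour.

## Appendix A: Locality estimates

**Strings.** In the ordered basis, a number-conserving operator on an interval acts only on the tensor factors of that interval. We have

$$Q=\sum_{x<y}\Pi_{xy}\prod_{x<z<y}q_z.$$

Similarly, $Y$ is a sum of terms supported on intervals $[x_{j-1},x_{j+1}]$. For $A=D$, $Q$, $Q-Q_0$ or $Y$, let $A^I$ be the sum of the terms whose support meets an interval $I$.

In any configuration, at most $|I|+2$ indices $j$ contribute to $Q^I$ or $Y^I$. The row and column sums of these matrices are therefore $O(|I|)$, and $\|A^I\|\le C|I|$ in all four cases. An operator on $I$ commutes with $A-A^I$. Summing the series that defines $\mathcal O_x(\lambda)$ proves Eq. (15). This is a quantum Lipschitz property in the sense of Ref. [20].

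For $D$, $Q-Q_0$ and $Y$, every site in the support of a term is within two sites of a defect, both before and after the term acts. Thus $A^I=G_IA^IG_I$, and for $F$ supported on $I$,

$$|\langle[F,A]\rangle|\le C|I|\,\|F\|\,\langle G_I\rangle^{1/2}.$$

The average of $\langle G_I\rangle$ over translates of $I$ is at most $(|I|+4)\delta$. Cauchy-Schwarz and summation of the series give Eq. (16).

**Convergence of the transformation.** The terms of $X$ have norm $O(\epsilon)$ and act on at most four consecutive sites. For $F$ on a bounded interval, the $m$-fold commutator with $X$ has range $O(m)$ and norm at most $\|F\|(C\epsilon)^mm!$. The series for $e^XFe^{-X}$ thus converges geometrically for small $\epsilon$, uniformly in $M$. This justifies the remainders in Sec. IV A.

**The term $[H_3,Q]$.** Let $F$ be a term of $H_3$, supported on $I$. Its three hops change the parity of the atom number on the even sites of $I$, so $F$ is off-diagonal on $I$. It also conserves the defect number in $I$. It must therefore vanish when $I$ has no defects, which gives $F=G_IFG_I$. Since $Q$ commutes with all occupations, $[F,Q]$ inherits both properties. Its norm is $O(J\epsilon^2)$ by Eq. (15).

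**The term $[H_2,Y]$.** Write $Y=\sum_y(Z_y+Z_y^\dagger)$, with

$$Z_y=\sum_jR_j\,\mathbb 1[x_j=y]\,\chi_j.$$

Different $j$ act in orthogonal subspaces, so $Z_y$ is bounded. Let $W_y=[y-2,y+3]$. The terms of $H_2$ fall into two classes.

- Boundedly many terms overlap the bond $(y,y+1)$. They lie in $W_y$ and conserve its defect number. Their commutators with $Z_y$ contain three hops within $W_y$, and so are off-diagonal there.

- The other terms preserve the occupations of $y$ and $y+1$, and the index $j$ of the spin on that bond. Their commutators with $Z_y$ change $n_y$ and retain a defect on the bond. Among them, the terms of $H_{\rm d}$ commute with $Z_y$. In the remaining sum only the parts containing $P_{j-2}$ and $P_{j+1}$ fail to commute with $\chi_j$. Their coefficients are parts of $w_{j-2}$ and $w_{j+1}$, and are bounded.

Hence $[H_2,Z_y]/(J\epsilon)$ is bounded, off-diagonal on $W_y$, and unchanged by multiplication with $G_{W_y}$ on either side. These are the hypotheses of Eq. (22).

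## Appendix B: Correlations of the Heisenberg chain

**Energy bounds.** Tile a long chain with rotation-averaged ground states of an open chain of $m$ spins. The bonds between tiles have zero mean energy, so the variational principle gives

$$\sum_{j=1}^{m-1}\mathbf s_j\cdot\mathbf s_{j+1}\ge m\,e_0. \tag{B1}$$

It follows that $\mathcal S_{\rm h}\ge e_0$ and $Q_0\le Q\le N_s\ln2$.

**The Hubbard ground state.** At half filling, a defect-free state has zero energy, while $|\langle T\rangle|\le CJM\sqrt\delta$ in every state. The ground state therefore has $\delta\le C\epsilon^2$, and also $\tilde\delta\le C\epsilon^2$ by Eq. (19). Equations (10) and (17) bound its energy below by $-4J\epsilon M[p+O(\epsilon)]$.

A defect-free Heisenberg ground state, used as a trial state for $\tilde H$, has energy $-4J\epsilon M[\ln2+o(1)]$. Hence $p\to\ln2$ and $\mathcal S_1(0)\to e_0$, as Theorem 3 requires.

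**A four-spin inequality.** Define

$$\mathbf A=\mathbf S_1+\mathbf S_2,\quad\mathbf B=\mathbf S_0+\mathbf S_3,\quad\mathbf a=\mathbf S_1-\mathbf S_2,\quad\mathbf b=\mathbf S_0-\mathbf S_3.$$

Equation (24) gives

$$\Phi-\tfrac12\Pi_{12}-\Pi_{01}-\Pi_{23}=\Pi_{12}\Pi_{03}-2\Pi_{12}-\tfrac12+\tfrac12\mathbf A\cdot\mathbf B+\tfrac34\mathbf a\cdot\mathbf b.$$

Use the basis in which each of the pairs $(1,2)$ and $(0,3)$ is a singlet or a triplet. For total spin zero, and for total spin one with one pair in a singlet, the respective blocks are

$$\begin{pmatrix}-\frac32&\frac{3\sqrt3}4\\\frac{3\sqrt3}4&-\frac32\end{pmatrix},\qquad\begin{pmatrix}-\frac52&\frac34\\\frac34&-\frac12\end{pmatrix},$$

with suitable phases. Two triplets with total spin one or two give $-1$ or $0$. The smallest eigenvalue is $-\frac32-\frac{3\sqrt3}4$. Averaging over the chain yields

$$\varphi\ge\tfrac52p-\tfrac32-\tfrac{3\sqrt3}4-O(\tilde\delta+1/M). \tag{B2}$$

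**The ground-state value.** Write $L=\ln2$ and $\zeta_n=\zeta(n)$. We use the exact thermodynamic-limit correlators given by Sakai, Shiroishi, Nishiyama and Takahashi [21]:

$$\begin{aligned}
\langle S_0^zS_1^z\rangle&=\tfrac1{12}-\tfrac13L,\qquad\langle S_0^zS_2^z\rangle=\tfrac1{12}-\tfrac43L+\tfrac34\zeta_3,\\
\langle S_0^zS_3^z\rangle&=\tfrac1{12}-3L+\tfrac{37}6\zeta_3-\tfrac{14}3\zeta_3L-\tfrac32\zeta_3^2-\tfrac{125}{24}\zeta_5+\tfrac{25}3\zeta_5L,\\
\langle S_0^zS_1^zS_2^zS_3^z\rangle&=\tfrac1{80}-\tfrac13L+\tfrac{29}{30}\zeta_3-\tfrac23\zeta_3L-\tfrac{21}{80}\zeta_3^2-\tfrac{95}{96}\zeta_5+\tfrac{35}{24}\zeta_5L,\\
\langle S_0^+S_1^zS_2^zS_3^-\rangle&=\tfrac1{120}-\tfrac12L+\tfrac{169}{120}\zeta_3-\tfrac56\zeta_3L-\tfrac3{10}\zeta_3^2-\tfrac{65}{48}\zeta_5+\tfrac53\zeta_5L.
\end{aligned}$$

Rotational invariance gives $\langle\Pi_{01}\rangle=L$, $\langle\Pi_{02}\rangle=4L-\frac94\zeta_3$, and

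$$\begin{aligned}\langle\Pi_{12}\Pi_{03}\rangle&=\tfrac1{16}-\tfrac34\langle S_0^zS_1^z+S_0^zS_3^z\rangle+3\langle S_0^zS_1^zS_2^zS_3^z\rangle+3\langle S_0^+S_1^zS_2^zS_3^-\rangle\\&=\tfrac52\zeta_3-\zeta_3L-\tfrac9{16}\zeta_3^2-\tfrac{25}8\zeta_5(1-L).\end{aligned}$$

By Eq. (24), $\varphi_0=\langle\Pi_{12}\Pi_{03}\rangle-2L+\frac12\langle\Pi_{02}\rangle$. Therefore

$$8\varphi_0=(11-8L)\zeta_3-\tfrac92\zeta_3^2-25(1-L)\zeta_5=-7.8998\ldots \tag{B3}$$
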